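# Euclidean Wormholes and the Absence of Approximate Global Symmetries on Black Hole Microstates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wormholes show that an ungauged symmetry of a gravitational effective theory is violated by at least an amount exponentially small in the entropy $S$. We show that on black hole microstates the breaking cannot be this weak. Assuming the eigenstate statistics that wormholes compute, non-Gaussianities included, we prove that every unitary which nearly commutes with the Hamiltonian fails at order one to implement the symmetry. The variance of $n$-point functions excludes commutators below $e^{-4S/(n+2)}$, so fixed-order correlators exclude every exponential. For Gaussian statistics the threshold is independent of $S$. For a $U(1)$ symmetry, no nearly conserved operator is a better Noether charge than $Q=0$.

## 1 Introduction

In a chaotic system, the matrix elements of a simple operator between high energy eigenstates look like random numbers. The eigenstate thermalization hypothesis (ETH) [1] makes this quantitative. For an operator with no thermal expectation value it reads

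$$\langle E_i|O|E_j\rangle=e^{-S/2}\,g(E_i,E_j)\,\xi_{ij}, \tag{1}$$

where $g$ is smooth and the $\xi_{ij}$ have zero mean and unit variance.

A symmetry can enter this formula in two ways. It may be implemented by an operator on the Hilbert space, perhaps with small errors. Or it may only preserve the distribution of the $\xi_{ij}$, in which case we call it *statistical*. Low-point thermal correlators look symmetric in both cases. We will show that wormholes tell the two apart.

### 1.1 Symmetry Breaking in Holography

Belin, de Boer, Nayak and Sonner [2] observed that wormholes give charged one-point functions a non-zero variance unless the symmetry is gauged in the bulk. They concluded that an ungauged symmetry is broken by at least $e^{-\ell_{AdS}/G_N}$. They described this by an ETH ansatz in which eigenstates carry a charge that is slightly violated. Related wormholes give exponentially small charge-violating amplitudes [3–5]. Hsin, Iliesiu and Yang [3] conjectured that bulk global symmetries are symmetries of an ensemble, like $O(N)$ in the SYK model.

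An order one effect is known in Hawking radiation, whose state becomes asymmetric after the Page time [6–8]. These works rule out an exact symmetry, but they do not bound the distance from the microscopic theory to a symmetric one. Indeed, the symmetry-breaking couplings are expected in [6] to be non-perturbatively small.

The argument of Harlow and Ooguri [9] and its approximate versions [10] concern symmetry operators that split over subregions. The bounds of [11] concern terms in the low energy action. The non-abelian and categorical extensions of the ETH [12] concern exact symmetries.

All of this leaves open whether some operator, however complicated, acts as the symmetry on black hole microstates up to exponentially small errors.

### 1.2 Summary of results

We show that there is no such operator. Let the bulk symmetry act on $d$ operators by an orthogonal matrix $R$ with trace $\chi$. For a unitary $U$, let $\eta(U)$ be the size of its commutator with $H$, and let $\delta(U)$ be the relative error with which it implements $R$. Our main result is that, for all $U$ at once,

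$$\delta(U)^2\ \ge\ 2\Big(1-\frac{|\chi|}{d}\Big)-o(1)\qquad\text{whenever}\qquad \eta(U)\ll\eta_* . \tag{2}$$

For $\chi\ge0$ this is saturated by $U=1$, so no candidate does better than the identity. We also give a stronger bound for $\chi<0$, which covers $R=-1$.

The threshold $\eta_*$ depends on how much of the statistics is known. With $W$ the width of the energy window and $K$ the size of the ETH functions, we find:

| Statistics assumed | $\eta_*/W$ |
|---|---|
| Variance of $n$-point functions, $n\ge4$ even and fixed, $K=e^{o(S)}$ | $e^{-4S/(n+2)-o(S)}$ |
| The same for every fixed $n$ | above $e^{-cS}$ for every $c>0$ |
| $n\approx S$, with $K\le S^\alpha$ | at least $\text{const}\times S^{-4\alpha}$ |
| Gaussian ETH | independent of $S$ |

As in [2], we assume that wormholes capture the variance of boundary correlators, but we need this for $n$-point functions. Section 2 states the assumption precisely, and (2) is then a theorem.

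The method is the trace method, used by Hastings [13] for quantum expanders. Gaps for two-copy operators built from independent random matrix elements appear in [14–16], and our Gaussian case is close to that work. The new ingredients are a twisted two-boundary amplitude that bounds all candidate symmetry operators, and an estimate of it that includes every non-Gaussian cumulant and every topology.

Section 3 introduces this amplitude and section 4 proves (2). Section 5 discusses open questions. The diagrammatic estimate is in appendix A.

## 2 The ETH with a statistical symmetry

Let $P$ project onto $D=e^S$ eigenstates of $H$ in a window above the black hole threshold. It may be restricted further, for example to Virasoro primaries of fixed spin. We define the effective width $W$ by requiring that at most $xD$ levels lie within $xW$ of any level, for the values of $x$ used below. In our applications $xD$ is exponentially large, so only the smooth density of states matters.

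Let $O^a$, $a=1,\dots,d$, be Hermitian operators dual to bulk fields of equal mass, rotated by $R$. The group may be discrete or non-abelian, since we use one element at a time. For the complex scalar of [2], $R$ is a rotation by $\theta$ and $\chi/d=\cos\theta$.

We write $\|X\|$ for the operator norm, and set $\|X\|_p^p=D^{-1}\mathrm{Tr}(X^\dagger X)^{p/2}$ and $\langle X,Y\rangle=D^{-1}\mathrm{Tr}\,X^\dagger Y$. Define

$$A^a=PO^aP,\qquad \mathcal N=\sum_a\|A^a\|_2^2,\qquad M=\max_a\|A^a\|_4^2 . \tag{3}$$

The last two quantities are fixed by microcanonical two- and four-point functions. In asymptotic statements we take $d$, $1/\mathcal N$ and $M$ to stay bounded as $S\to\infty$.

A product of $p$ matrix elements has $2p$ index slots. A pairing $m$ of the slots joins the matrix elements into $c(m)$ closed cycles. Let $\delta_m$ be the product of Kronecker deltas that equates paired indices. An overline denotes the statistical average at fixed spectrum.

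**Hypothesis ETH$_n$.** There is a number $K\ge1$, which may depend on $n$ and $S$, with the following properties.

(i) We have $\overline{A^a_{ij}}=0$ and

$$\overline{A^a_{ij}A^b_{kl}}=\delta^{ab}\big(\sigma^2_{ij}\,\delta_{il}\delta_{jk}+\sigma'_{ij}\,\delta_{ik}\delta_{jl}+\sigma''_{ik}\,\delta_{ij}\delta_{kl}\big), \tag{4}$$

where $0\le\sigma_{ij}^2=\sigma_{ji}^2\le K^2/D$, $|\sigma'_{ij}|\le K^2/D$ and $|\sigma''_{ik}|\le K^2/D^2$.

(ii) For $3\le p\le 2n$, every joint cumulant of $p$ matrix elements is bounded in modulus by

$$K^p\sum_m\delta_m\,D^{\,2-p-c(m)} . \tag{5}$$

The terms with $c=1$ have the scaling of Foini and Kurchan [17]. The general scaling is that of the multi-trace ETH, eq. (2.9) of [18]. Allowing all pairings covers theories with and without time reversal. The Gaussian ansatz (1), with bounded $g$ and independent flavors, satisfies ETH$_n$ for every $n$ with constant $K$.

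The symmetry enters only through (i). Unlike in both ansätze of [2], the eigenstates carry no charge label. This does not by itself rule out a symmetry operator, because $U$ has $D^2$ parameters and may be chosen after the matrix elements are known.

For any unitary $U$ on the full Hilbert space, define

$$\eta(U)=\|P[H,U]P\|_2,\qquad \delta(U)^2=\frac1{\mathcal N}\sum_b\Big\|UA^bU^\dagger-\sum_aR_{ab}A^a\Big\|_2^2 . \tag{6}$$

An exact symmetry has $\eta=\delta=0$.

A weakly broken symmetry has both quantities small. Suppose that $P$ is a full spectral window, that the $O^a$ have subexponential norm, and that $U$ commutes with $H$ and rotates the $O^a$ up to exponentially small errors in norm. The only further error in (6) comes from the projector. Treating separately the levels within $xW$ of the two edges gives

$$\|UPU^\dagger-P\|_2^2=2\|(1-P)UP\|_2^2\le4x+\frac{2\|[H,U]\|^2}{(xW)^2}. \tag{7}$$

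A suitable choice of $x$ then makes $\eta$ and $\delta$ exponentially small. This is the scenario we will exclude.

## 3 Twisted Euclidean Wormholes

Fix $x\in(0,1]$ and set $w=xW$. Let $\Pi$ be the projection on $D\times D$ matrices that keeps the entries $X_{ij}$ with $|E_i-E_j|<w$. For a real $d\times d$ matrix $V$, define

$$\mathcal T_V(X)=\sum_{a,b}V_{ab}\,\Pi\big(A^a\,\Pi(X)\,A^b\big),\qquad |V|=\sum_{a,b}|V_{ab}| . \tag{8}$$

The map $\mathcal T_V$ is self-adjoint because the $A^a$ are Hermitian. Its moments are

$$\mathrm{Tr}\,\mathcal T_V^{\,n}=\sum_{|E_{i_j}-E_{i'_j}|<w}\ \prod_{j=1}^n\ \sum_{a,b}V_{ab}\,A^a_{i_ji_{j+1}}A^b_{i'_{j+1}i'_j}, \tag{9}$$

with $j$ taken modulo $n$. This is a two-boundary observable. Each boundary carries $n$ insertions, and the energies of corresponding boundary segments agree to within $w$.

Let us recall how gravity computes such an observable. In JT gravity, one cuts the surface along the matter geodesics into regions of definite energy. Regions that reach the boundary give sums over levels. Connected networks of geodesics give cumulants, and the weighting by Euler characteristic gives the powers of $D$ in (5) [18–20]. If crossings and matter loops are dropped, the statistics are Gaussian, with

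$$\sigma_{ij}^2\propto e^{-S_0}\prod_{\pm,\pm}\Gamma\big(\Delta\pm i\sqrt{2E_i}\pm i\sqrt{2E_j}\big). \tag{10}$$

Here $\Delta$ is the operator dimension, and $K$ is independent of the extremal entropy $S_0$ on a fixed window. Gaussian statistics also arise at leading order for heavy defects in AdS$_3$ [21] and thin shells in higher dimensions [4]. For a general bulk theory, ETH$_n$ is our assumption.

The important geometry is the wormhole on which a matter line joins each insertion to its partner on the other boundary. Each rung of this ladder carries a factor $\delta^{ab}$, so

$$\mathrm{Tr}\,\mathcal T_V^{\,n}\Big|_{\text{ladder}}=(\mathrm{tr}\,V)^n\sum_{i_1,\dots,i_n}\prod_j\sigma^2_{i_ji_{j+1}} . \tag{11}$$

For $n=1$ this is the variance of a charged one-point function, as in [2].

If the symmetry group $G$ is gauged, one must also integrate over the Wilson line through the wormhole [2, 5]. The flavor factor then changes to

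$$(\mathrm{tr}\,V)^n\ \longrightarrow\ \int_G dg\,\big(\mathrm{tr}\,VR(g)^T\big)^n . \tag{12}$$

This does not factorize over the rungs, which is how a gauged symmetry escapes ETH$_n$.

Now take $V$ to be the traceless part of the symmetry transformation,

$$R_0=R-\frac{\chi}{d}\,\mathbb 1 . \tag{13}$$

For even $n$ and $R\neq\pm1$, the gauged ladder is positive, since $\mathrm{tr}\,R_0R^T=d-\chi^2/d$. The ungauged ladder vanishes. The next statement, proved in appendix A, controls all the other contributions.

**Proposition.** Assume ETH$_n$ with $n\ge4$ even, and let $xD\ge n^3$. Then $Z_n(V)=\mathrm{Tr}\,(\mathcal T_V-\overline{\mathcal T_V})^n$ obeys

$$\overline{Z_n(V)}\ \le\ 110\,xD^2\,\big(16K^2|V|\sqrt x\,\big)^n . \tag{14}$$

By (4), $\overline{\mathcal T_V}$ is proportional to $\mathrm{tr}\,V$. Thus $Z_n(R_0)$ is exactly the two-boundary observable (9). The factor $D^2$ in (14) comes from disconnected geometries, and each additional pair of insertions suppresses it by $\sqrt x$.

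## 4 No Approximate Global Symmetries on Black Hole Microstates

An approximate symmetry operator would be a matrix on which $\mathcal T_{R_0}$ has a large expectation value. The proposition leaves no room for one.

**Theorem.** Assume ETH$_n$ with $n\ge4$ even. Fix $\lambda>1$ and $y\in(0,1]$, and set

$$\eta_*=WK^{-4}\big(\lambda e^{2S}\big)^{-2/(n+2)},\qquad \epsilon(U)=52\sqrt y+\frac{2M\,\eta(U)}{y\,\eta_*}. \tag{15}$$

Suppose that $x=y\eta_*/W$ satisfies $xD\ge n^3$. Then, with probability at least $1-1/\lambda$, every unitary $U$ obeys

$$\delta(U)^2\ \ge\ 2\Big(1-\frac{|\chi|}{d}\Big)-\frac{2|R_0|}{\mathcal N}\,\epsilon(U). \tag{16}$$

*Proof.* Let $X=PUP$, so that $\|X\|\le1$ and $\|[H,X]\|_2=\eta(U)$. Write $f_V(X)=\sum_{ab}V_{ab}\langle X,A^aXA^b\rangle$. Expanding (6) and using the orthogonality of $R$ gives

$$\delta(U)^2=2-\frac{2}{\mathcal N}\Big(\frac{\chi}{d}f_{\mathbb 1}(X)+f_{R_0}(X)\Big). \tag{17}$$

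The Cauchy–Schwarz inequality gives $|f_{\mathbb 1}(X)|\le\mathcal N$, so it remains to bound $f_{R_0}(X)$.

We first smooth $X$ in time:

$$X_w=\int dt\,\frac{1-\cos wt}{\pi wt^2}\,e^{iHt}Xe^{-iHt},\qquad (X_w)_{ij}=X_{ij}\max\Big(0,1-\frac{|E_i-E_j|}{w}\Big). \tag{18}$$

The kernel is a probability density, so $\|X_w\|\le1$. The second expression shows that $\Pi X_w=X_w$ and $\|X-X_w\|_2\le\eta(U)/w$.

Now replace the two factors of $X$ in $f_V$ by $X_w$, one at a time. Hölder's inequality with exponents $(2,4,\infty,4)$ gives

$$\big|f_V(X)-\langle X_w,\mathcal T_VX_w\rangle\big|\le\frac{2|V|M\,\eta(U)}{w}. \tag{19}$$

The map $\mathcal T_V-\overline{\mathcal T_V}$ is self-adjoint and $n$ is even. Hence $Z_n(V)\ge0$, and the norm of this map is at most $Z_n(V)^{1/n}$. By (14) and Markov's inequality, with probability at least $1-1/\lambda$,

$$Z_n(V)^{1/n}\le16K^2|V|\sqrt x\,(110\lambda xD^2)^{1/n}=16\cdot110^{1/n}K^{-4/n}\,y^{\frac12+\frac1n}|V|\le52|V|\sqrt y . \tag{20}$$

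This event does not depend on $U$. Since $w=y\eta_*$, on this event we have

$$\big|f_V(X)-\langle X_w,\overline{\mathcal T_V}X_w\rangle\big|\le|V|\,\epsilon(U)\qquad\text{for all }U. \tag{21}$$

Taking $V=R_0$, for which $\overline{\mathcal T_V}=0$, proves (16). ∎

The average was used only in (20). The conclusion therefore holds in any individual theory in which the single number $Z_n(R_0)$ exceeds the gravitational bound (14) by at most a factor $\lambda$.

### 4.1 The size of the breaking

Fix a small $\kappa>0$ and take $y$ to be a small multiple of $\kappa^2$. Then (16) gives

$$\delta(U)^2\le2\Big(1-\frac{|\chi|}{d}\Big)-\kappa\quad\Longrightarrow\quad\eta(U)\ge c\,\kappa^3\eta_*, \tag{22}$$

where $c$ depends only on $d$ and the bounds on $1/\mathcal N$ and $M$.

The table in section 1.2 follows from two choices.

- For fixed $n$ and $K=e^{o(S)}$, take $\lambda=S$. Then $\eta_*=We^{-4S/(n+2)-o(S)}$.
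- For $n$ the first even integer above $S$, take $\lambda=e^S$. Then $\eta_*\ge e^{-6}WK^{-4}$, and the failure probability is at most $e^{-S}$.

For subexponential $K$, the condition $xD\ge n^3$ holds at large $S$ in both cases.

The constant in (16) is sharp for $\chi\ge0$. Setting $U=1$ in (17) and (21) gives $\delta^2=2(1-\chi/d)+O(\sqrt y)$.

### 4.2 Negative characters

The bound (16) is empty for $R=-1$. To treat $\chi<0$, we also use (21) with $V=\mathbb 1$, which at most doubles the failure probability.

Normalize the operators so that $\sum_{ij}\sigma_{ij}^2=D$, and let $\gamma=1-\min_{ij}D\sigma^2_{ij}$. Then $\gamma<1$ if the ETH envelope has no zero in the window, and $\gamma=0$ if it is flat. The $\sigma'$ and $\sigma''$ terms in (4) contribute at most $2dK^2/D$ in modulus to $\langle X_w,\overline{\mathcal T_{\mathbb 1}}X_w\rangle$. The first term contributes $d$ times

$$\frac1D\sum_{ij}\sigma^2_{ij}X_{ii}^*X_{jj}=(1-\gamma)\Big|\frac{\mathrm{Tr}X}{D}\Big|^2+\frac1D\sum_{ij}\Big(\sigma_{ij}^2-\frac{1-\gamma}{D}\Big)X^*_{ii}X_{jj}\ \ge\ -\gamma . \tag{23}$$

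The inequality holds because $|X_{ii}|\le1$ and the weights in the last sum are non-negative with total $\gamma$.

The case $X=P$ of (21) shows that $\mathcal N/d=1+O(\sqrt y+K^2/D)$. Inserting these estimates in (17) gives

$$\delta(U)^2\ge2\Big(1-\gamma\frac{|\chi|}{d}\Big)-O\big(\epsilon(U)+K^2/D\big)\qquad(\chi<0). \tag{24}$$

A $\mathbb Z_2$ symmetry therefore also fails at order one. For a flat envelope, the leading bound for every $R$ is $2-2\max(\chi/d,0)$.

### 4.3 No approximate charge

Consider a $U(1)$ symmetry under which $A=A^1+iA^2$ has unit charge. Let $Q$ be any Hermitian operator on the window, and take $U=e^{i\theta Q}$. Integrating along the flow generated by $Q$ gives

$$\eta(U)\le\theta\,\|[H,Q]\|_2,\qquad \delta(U)=\frac{\|UAU^\dagger-e^{i\theta}A\|_2}{\|A\|_2}\le\theta\,\frac{\|[Q,A]-A\|_2}{\|A\|_2}. \tag{25}$$

Suppose that $\|[H,Q]\|_2/\eta_*\to0$. Apply (16) with $\chi/d=\cos\theta$, and take $S\to\infty$, then $y\to0$, then $\theta\to0$. Since $2(1-\cos\theta)/\theta^2\to1$, with probability tending to one,

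$$\|[Q,A]-A\|_2\ \ge\ (1-o(1))\,\|A\|_2 . \tag{26}$$

The choice $Q=0$ saturates this bound.

We can now compare with the charge-violating ansatz that [2] associates with an ungauged symmetry. It assigns a charge $Q_i$ to each eigenstate, with an envelope sharply peaked at $Q_i-Q_j=1$. The operator $Q=\mathrm{diag}(Q_i)$ commutes with $H$. By (26), the mean of $(Q_i-Q_j-1)^2$ with weights $|A_{ij}|^2$ is then at least $1-o(1)$. A sharply peaked envelope is thus already incompatible with the wormhole variance of four-point functions.

### 4.4 A check without averaging

The following semiclassical computation is independent of the theorem and uses no statistical interpretation of wormholes.

Couple the system to its conjugate by $-\mu\sum_{ab}R_{ab}O^a_1O^b_2$, with bounded $O^a$, and let $\mathcal E(R)$ be the ground state energy. Acting with $U$ on one side of the ground state for $R=\mathbb 1$ gives a trial state. The variational principle yields

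$$\mathcal E(R)-\mathcal E(\mathbb 1)\le\|[H,U]\|+\mu\sum_b\|O^b\|\,\Big\|UO^bU^\dagger-\sum_aR_{ab}O^a\Big\| . \tag{27}$$

Take JT gravity with Schwarzian coefficient $C_S$ and $d\propto C_S\gg1$ fields of dimension $\Delta<1/2$, at small $\mu$. Assume, as in [22], that the ground state is the eternal traversable wormhole.

With no gauge field, the correlator across the wormhole is $\delta^{ab}(\pi T)^{2\Delta}$, where $T$ is its effective temperature. For $\chi>0$, the leading energy is therefore

$$\mathcal E(R)=\min_T\big[4\pi^2C_ST^2-\mu\chi(\pi T)^{2\Delta}\big]=\Big(\frac{\chi}{d}\Big)^{\frac1{1-\Delta}}\mathcal E(\mathbb 1). \tag{28}$$

The energy $\mathcal E(\mathbb 1)$ is negative and proportional to $d$. At fixed $\chi/d<1$, the errors on the right of (27) must then be of order one per field.

## 5 Discussion

Given the statistics that wormholes compute, an ungauged bulk symmetry is not close to any symmetry of the black hole Hilbert space. This strengthens the alternative of [2]: a bulk symmetry is either gauged or only statistical. It also gives a quantitative form to the conjecture of [3].

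There is no conflict with the exponentially small amplitudes of [2–5]. Charged correlators are small because many erratic terms cancel, and this does not require a nearby symmetric theory. Our bounds also say nothing about light states, on which an approximate charge can exist. They do not imply larger symmetry-violating terms in the low energy action.

The main limitation is that we have not derived ETH$_n$ for a general bulk theory. In particular, we do not know how $K$ grows when $n\approx S$. For light fields, non-Gaussian correlations persist up to the scrambling time [23], so we expect $K$ to grow with $S$ and do not claim an $S$-independent threshold. The exclusion of exponentially weak breaking needs only fixed $n$ and subexponential $K$.

Finding the true threshold for light fields is an open problem. Heuristically, the charge flux through the horizon, smeared over a time $t$, rotates the exterior field and has $\eta\sim t^{-1/2}$ until $t$ reaches the scrambling time. This suggests an inverse power of $\log S$, which we have not proved.

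## A Summing the diagrams

Here we prove (14).

**Diagrams.** Call the two matrix elements in the $j$-th factor of (9) $j$ and $\bar j$. Each summed index $i_j$ or $i'_j$ is a boundary *segment* and joins two of the $4n$ slots.

Expand the average as a sum over partitions of the $2n$ matrix elements into *blocks*, with one cumulant per block. Blocks of size one vanish by (i). Subtracting $\overline{\mathcal T_V}$ from each factor multiplies a partition with $k$ blocks of the form $\{j,\bar j\}$ by $(1-1)^k$. Only partitions with no such rung survive.

Now apply (4) and (5) to each block. A *diagram* is a pairing $m$ of all $4n$ slots, together with a partition of its $C$ cycles into $B$ blocks. The pairing also joins the segments into $F$ closed loops, which we call *faces*. Set

$$r=C-B\ge0,\qquad h=2n+2-C-F . \tag{29}$$

**Weight of a diagram.** The flavor sums give at most $|V|^n$, and the cumulants give at most $K^{2n}D^{2B-2n-C}$.

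Each face carries one free index. For each $j$, link the face containing $i_j$ to the face containing $i'_j$. This groups the faces into $L$ connected *clusters*. Linked faces have energies within $w$ of each other. Along a spanning tree of a cluster, the first index thus has $D$ values and each later index has at most $xD$ values.

The diagram is therefore bounded by

$$|V|^nK^{2n}\,D^{\,2-h-2r}\,x^{F-L}. \tag{30}$$

The exponent of $D$ is the Euler characteristic of the associated surface.

**Number of clusters.** We claim that

$$L\le\tfrac32n-B+1 . \tag{31}$$

The physical reason is that each block conserves energy.

Assign a basis vector of $\mathbb R^L$ to each cluster. Let $u_j$ be the vector of the cluster containing $i_j$ and $i_j'$, and put $v_j=u_{j+1}-u_j$. Every cluster occurs among the $u_j$, so the $v_j$ span a space of dimension $L-1$.

Follow a cycle of $m$. Paired slots lie in the same cluster, while crossing the matrix element $j$ or $\bar j$ changes the cluster vector by $\pm v_j$. The changes around the cycle sum to zero. Adding over its cycles, each block gives a relation $\sum\pm v_j=0$, with one term for each of its matrix elements.

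Form a graph whose vertices are the blocks, with an edge $j$ joining the blocks that contain $j$ and $\bar j$. Let it have $I$ components. A component with only one edge would be a rung or two blocks of size one, and both are excluded. Hence $I\le n/2$.

A spanning forest of this graph has $B-I$ edges. The relation at a leaf contains the vector of its forest edge with coefficient $\pm1$. Removing leaves one at a time expresses all the forest vectors in terms of the other $n-B+I$ vectors. Thus $L-1\le n-B+I$, which proves (31).

By (29), $F=2n+2-B-r-h$, and so $F-L\ge n/2+1-h-r$. Since $x\le1$, the bound (30) is at most

$$xD^2\big(K^2|V|\sqrt x\big)^n\,(xD)^{-h}\,(xD^2)^{-r}. \tag{32}$$

**Sum over partitions.** We may now sum (32) over all diagrams, including the excluded ones. A partition of $C\le2n$ cycles into $C-r$ blocks results from $r$ mergers, so there are at most $(2n^2)^r$ of them. Since $xD^2\ge n^6$, the sum over $r$ gives a factor of at most $2$.

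**Sum over pairings.** Let $Y$ be an $N\times N$ matrix of independent standard real Gaussians. Wick's theorem gives

$$\sum_mN^{C+F}=\mathbb E\big(\mathrm{Tr}\,(YY^T)^n\big)^2\le N^2\,\mathbb E\|Y\|^{4n}. \tag{33}$$

We use the standard bound $\Pr(\|Y\|>2\sqrt N+s)\le e^{-s^2/2}$ [24]. It implies that the $4n$-th moment of the positive part of $\|Y\|-2\sqrt N$ is at most $2^{2n}(2n)!\le(4n)^{2n}$. Minkowski's inequality then gives $\mathbb E\|Y\|^{4n}\le(2\sqrt N+2\sqrt n)^{4n}$, so that

$$\sum_mN^{-h}\le16^n\big(1+\sqrt{n/N}\big)^{4n}. \tag{34}$$

The right side is bounded as $N\to\infty$, which shows that $h\ge0$ for every pairing. Taking $N=n^3\le xD$, we obtain

$$\sum_m(xD)^{-h}\le16^n(1+1/n)^{4n}\le e^4\,16^n. \tag{35}$$

Combining the two sums with (32) and using $2e^4<110$ proves (14). ∎
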